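\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Lop}{\mathcal L}
\numberwithin{equation}{section}

\begin{document}

\title[Interlacing for Eulerian-type operators]
{A short proof of Ma's interlacing theorem for Eulerian-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After a change of variable, the Eulerian polynomials are generated by one
of the operators $\mathcal L_s=(z^2-1)\frac{d}{dz}+sz$. Let $F$ and $G$ be
polynomials of equal degree and parity with simple zeros in $[-1,1]$, and
suppose that $F$ vanishes at $\pm1$ but $G$ does not. Ma proved that strict
alternation of the positive zeros passes from $F$ and $G$ to
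$\mathcal L_\mu F$ and $\mathcal L_\nu G$ when $\nu>0$ and
$0\le\nu-\mu\le2$. We give a short proof that treats both parities at once.
It uses only Rolle's theorem and the fact that an alternating sum of
decreasing nonnegative terms is nonnegative. The same argument shows that
the theorem fails for every other pair $(\mu,\nu)$, and it proves Ma's
theorem for polynomials of consecutive degrees.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A \emph{descent} of a permutation $\pi$ of $\{1,\ldots,n\}$ is a position
$i<n$ with $\pi(i)>\pi(i+1)$. The \emph{Eulerian polynomial} $A_n(x)$
enumerates these permutations by their number of descents. It is determined
by $A_1=1$ and
\[
 A_{n+1}(x)=(1+nx)A_n(x)+x(1-x)A_n'(x),
\]
and its zeros are real by a theorem of Frobenius~\cite{Frobenius}.
Br\"and\'en~\cite{Branden} showed that the zeros of $A_n-cxA_{n-2}$ are real
and simple for $c<2$, and Zhang~\cite{Zhang} conjectured the exact set of
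$c$ with this property.

Ma~\cite{Ma} recently proved Zhang's conjecture by means of the operators
\[
 \Lop_sh=(z^2-1)h'+szh,\qquad s\in\mathbb R.
\]
The polynomials $C_n(z)=(z+1)^{n-1}A_n\bigl((z-1)/(z+1)\bigr)$ satisfy
\[
 \Lop_0\bigl((z^2-1)C_{n-2}\bigr)=(z^2-1)C_{n-1},\qquad \Lop_2C_n=C_{n+1},
\]
and the substitution turns $A_n-cxA_{n-2}$ into $C_n-c(z^2-1)C_{n-2}$.
One is thus led to compare the zeros of two polynomials on which different
operators act.

The positive zeros of two polynomials \emph{alternate strictly} if they are
equal in number, pairwise distinct, and belong to the two polynomials in
turn when listed in decreasing order. The main theorem of~\cite{Ma} is the
following.

\begin{introtheorem}[{\cite[Theorem~1]{Ma}}]\label{thm:main}
Let $d\ge2$, and let $F,G\in\mathbb R[z]$ have degree $d$ and be both even
or both odd. Suppose that
\begin{enumerate}
\item[$(i)$] the zeros of $F$ are simple, lie in $[-1,1]$, and include $\pm1$;
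\item[$(ii)$] the zeros of $G$ are simple and lie in $(-1,1)$;
\item[$(iii)$] the positive zeros of $F$ and $G$ alternate strictly.
\end{enumerate}
If
\begin{equation}\label{eq:range}
 \nu>0,\qquad 0\le\nu-\mu\le2,
\end{equation}
then $\Lop_\mu F$ and $\Lop_\nu G$ have degree $d+1$ and satisfy
$(i)$--$(iii)$ in place of $F$ and $G$.
\end{introtheorem}

Besides Zhang's conjecture, Ma derives from this theorem a stability
conjecture of Yang and Zhang and the real-rootedness of the descent
polynomial of the $(n-3)$-stack-sortable permutations.

The proof in~\cite{Ma} extends an argument given in~\cite{MaHalf} for the
Eulerian polynomials of types $A$ and $B$, where $(\mu,\nu)=(0,1)$. It
expands $G/F$ in partial fractions in $z^2$, finds the signs of the
residues, and interpolates a differential inequality between the cases
$\nu-\mu=0$ and $\nu-\mu=2$. It then computes the two images and follows
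their signs, once for even and once for odd polynomials.

We regard the zeros of the images in $(-1,1)$ as the critical points of
$(1-z^2)^{\mu/2}F$ and $(1-z^2)^{\nu/2}G$. Rolle's theorem locates them.
The logarithmic derivatives of these two functions differ by an alternating
sum, and the sign of that sum puts the critical points in order. The
condition $0\le\nu-\mu\le2$ says that one coefficient of the sum lies
between $0$ and $1$. No residues are needed, the images are never computed,
and the parity does not affect the argument.

Seen in this way, Theorem~\ref{thm:main} is a relative of V.~A.~Markov's
lemma~\cite{Markov} that differentiation preserves interlacing.
R\'ev\'esz and Szokol~\cite{RS} discuss versions of that lemma in which
both polynomials carry the same weight; here the weights differ. Integrating
factors and the termwise comparison of logarithmic derivatives are classical
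tools. The latter is the usual way to see that critical points move
monotonically with the zeros, a fact treated by Popoviciu~\cite{Popoviciu}
and Anderson~\cite{Anderson}. Our inequality~\eqref{eq:key} is equivalent to
the differential inequality in~\cite[Lemma~2.2]{Ma}, but we prove it
directly and use no result from these papers.

The argument also proves the second operator theorem of~\cite{Ma}, which
has a separate proof there. Put
\[
 \Lop_{a,b}h=(z^2-1)h'+\bigl(a(z+1)+b(z-1)\bigr)h.
\]
When $\deg g=\deg f+1$, write $f\prec g$ if $f$ and $g$ have only simple
real zeros and $f$ has a zero strictly between any two zeros of $g$.

\begin{introtheorem}[{\cite[Theorem~2]{Ma}}]\label{thm:second}
Let $a,b,\alpha,\beta>0$, and consider the pairs $F\prec G$ of real
polynomials with $\deg G=\deg F+1$ and all zeros in $(-1,1)$. For each such
pair, the zeros of $\Lop_{\alpha,\beta}F$ and $\Lop_{a,b}G$ are simple and
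lie in $(-1,1)$. We have $\Lop_{\alpha,\beta}F\prec\Lop_{a,b}G$ for all such
pairs exactly when both $\alpha-a$ and $\beta-b$ belong to $[0,1]$.
\end{introtheorem}

The whole proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:sum}
and~\ref{sec:images}. Section~\ref{sec:sharp} shows that~\eqref{eq:range}
is necessary, and Section~\ref{sec:second} proves Theorem~\ref{thm:second}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{An alternating sum}\label{sec:sum}

\begin{lemma}\label{lem:sum}
Let $n\ge3$ and $x_1>\cdots>x_n$. Let $e_1,e_n\in[0,1]$ and
$e_2=\cdots=e_{n-1}=1$. If $x_{i+1}<x<x_i$, then
\[
 (-1)^{i+1}\sum_{j=1}^n\frac{(-1)^je_j}{x-x_j}>0.
\]
\end{lemma}

\begin{proof}
With $t_j=e_j/|x-x_j|$, the left side equals
\[
 (t_i-t_{i-1}+\cdots\pm t_1)+(t_{i+1}-t_{i+2}+\cdots\pm t_n).
\]
Here $t_i>\cdots>t_1\ge0$ and $t_{i+1}>\cdots>t_n\ge0$. So each bracket is
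nonnegative, and it is positive if it has at least two terms. One of them
does, since $n\ge3$.
\end{proof}

\subsection{The zeros of the two images}\label{sec:images}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $-1<z<1$, put
\[
 U=(1-z^2)^{\mu/2}F,\qquad V=(1-z^2)^{\nu/2}G.
\]
The product rule gives
\[
 \Lop_\mu F=-(1-z^2)^{1-\mu/2}\,U',\qquad
 \Lop_\nu G=-(1-z^2)^{1-\nu/2}\,V'.
\]
Since $F(\pm1)=0$, $\mu\ge\nu-2>-2$, and $\nu>0$, both $U$ and $V$ extend
continuously to $[-1,1]$ with value $0$ at $\pm1$. A \emph{gap} of either
function is an open interval between two of its consecutive zeros in
$[-1,1]$.

\medskip
\noindent\emph{Location of the zeros.}
The function $U$ has $d-1$ gaps, and $V$ has $d+1$. By Rolle's theorem, each
gap contains a critical point, which is a zero of the corresponding image.
Also $\Lop_\mu F$ vanishes at $\pm1$. This gives $d+1$ distinct zeros of
each image. The images are nonzero polynomials of degree at most $d+1$, so
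these are all their zeros and they are simple. This proves $(i)$ and $(ii)$.

It also shows that each gap of $W\in\{U,V\}$ contains just one critical
point $c$. As $|W|$ vanishes at both ends of the gap, it increases up to $c$
and then decreases. Thus, within the gap,
\begin{equation}\label{eq:peak}
 W'/W>0\ \text{ to the left of }c,\qquad
 W'/W<0\ \text{ to the right of }c.
\end{equation}

\medskip
\noindent\emph{Order of the zeros.}
Let $1=r_1>r_2>\cdots>r_{2m}$ be the positive zeros of $FG$, and set $r_0=1$
and $r_{2m+1}=0$. Put $W_k=U$ for odd $k$ and $W_k=V$ for even $k$. By
hypothesis $(iii)$, $W_k(r_k)=0$ for $0\le k\le2m$. The quotient $V/U$ is a
constant multiple of
$(1-z^2)^{(\nu-\mu)/2}\prod_{j=1}^{2m}(z^2-r_j^2)^{(-1)^j}$, so
\begin{equation}\label{eq:log}
 \frac{V'}{V}-\frac{U'}{U}
 =2z\Biggl(-\frac{e}{z^2-1}+\sum_{j=2}^{2m}\frac{(-1)^j}{z^2-r_j^2}\Biggr),
 \qquad e=1-\frac{\nu-\mu}{2}.
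\end{equation}
By~\eqref{eq:range}, $e\in[0,1]$. Lemma~\ref{lem:sum}, with $x_j=r_j^2$,
$n=2m+1$, $e_1=e$, $e_n=0$, and $i=k+1$, now gives
\begin{equation}\label{eq:key}
 \frac{W_k'}{W_k}>\frac{W_{k+1}'}{W_{k+1}}
 \quad\text{on }(r_{k+2},r_{k+1})\qquad(0\le k<2m).
\end{equation}

For $0\le k\le2m$, let $c_k$ be the critical point of $W_k$ in the gap with
right endpoint $r_k$. Every positive critical point of $U$ or $V$ occurs in
this list. We claim that
\[
 c_{k+1}>0\quad\Longrightarrow\quad c_k>c_{k+1}.
\]
Otherwise $z=c_{k+1}$ is positive and $c_k\le z<r_{k+1}\le r_k$. Then
$z>r_{k+2}$, because either $r_{k+2}=0$ or $r_{k+2}$ is the left endpoint of
the gap containing $c_k$. At $z$ we have $W_k'/W_k\le0$ by~\eqref{eq:peak},
whereas $W_{k+1}'=0$. This contradicts~\eqref{eq:key}.

Hence the positive $c_k$ form an initial segment of $c_0,c_1,\ldots$, and
together with $1$ they give a chain $1>c_0>c_1>\cdots$. This chain lists the
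positive zeros of $\Lop_\mu F$ and $\Lop_\nu G$ in turn. Each image has
$\lfloor(d+1)/2\rfloor$ positive zeros, since it is even or odd and has
$d+1$ simple real zeros. This proves $(iii)$.
\end{proof}

\begin{example}
Let $(\mu,\nu)=(0,2)$, and take
\[
 F=(z^2-1)C_3=2(z^2-1)(3z^2-1),\qquad G=C_5=120z^4-120z^2+16.
\]
Then $U=F$ and $V=(1-z^2)G$, with derivatives $U'=8z(3z^2-2)$ and
$V'=-16z(45z^4-60z^2+17)$. The critical points in the proof are given by
\[
 c_0^2=\frac23+\frac1{\sqrt{15}},\qquad c_1^2=\frac23,\qquad
 c_2^2=\frac23-\frac1{\sqrt{15}},\qquad c_3=c_4=0.
\]
Thus $1$ and $c_1$ are the positive zeros of $\Lop_0F=(z^2-1)C_4$, and $c_0$
and $c_2$ are those of $\Lop_2G=C_6$.
\end{example}

\subsection{The sharp range}\label{sec:sharp}

Ma~\cite[Proposition~2.4]{Ma} showed that each value of $\nu-\mu$ outside
$[0,2]$ admits a counterexample for some $\nu>0$. Formula~\eqref{eq:log}
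leads to a counterexample for every pair of parameters
outside~\eqref{eq:range}.

\begin{proposition}\label{prop:sharp}
Fix $\mu,\nu\in\mathbb R$. If the conclusion of Theorem~\ref{thm:main} holds
for every $d\ge2$ and all $F,G$ as in that theorem, then $\nu>0$ and
$0\le\nu-\mu\le2$.
\end{proposition}

\begin{proof}
Let $h$ be monic with all zeros in $(-1,1)$, and let $-\deg h<s\le0$. Then
$\Lop_sh$ has a positive leading coefficient and $(\Lop_sh)(1)=sh(1)\le0$,
so $\Lop_sh$ has a zero in $[1,\infty)$. Take $d$ large and $F,G$ monic. The
choice $h=G$ shows that $\nu>0$. The choice $h=F/(z^2-1)$ shows that
$\mu>-2$, because $\Lop_\mu F=(z^2-1)\Lop_{\mu+2}h$. These two inequalities
are all that was used to locate the zeros and to obtain~\eqref{eq:peak}.

Now take $F=(z^2-1)(z^2-s^2)$ and $G=(z^2-p^2)(z^2-q^2)$ with $0<p<s<q<1$.
The critical point $c=c_1\in(s,1)$ of $U$ does not depend on $p$ or $q$.
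Strict alternation of the images means that $c_2<c<c_0$, where $c_2\in(p,q)$
and $c_0\in(q,1)$. By~\eqref{eq:peak}, $V'(c)/V(c)$ is therefore negative
when $q>c$ and positive when $q<c$. By~\eqref{eq:log} and $U'(c)=0$,
\[
 \frac{V'(c)}{2cV(c)}
 =\frac{e}{1-c^2}+\frac1{c^2-q^2}-\frac1{c^2-s^2}+\frac1{c^2-p^2}.
\]
Letting $(p,q)\to(s,1)$ gives $e\le1$. Letting $(p,q)\to(0,s)$ gives
$e\ge1-c^{-2}$. Since $c\to1$ as $s\to1$, we obtain $e\ge0$. Thus
$0\le\nu-\mu\le2$.
\end{proof}

\section{The two-parameter operator}\label{sec:second}

For polynomials of consecutive degrees we apply Lemma~\ref{lem:sum} in the
variable $z$ itself. Both end coefficients $e_1$ and $e_n$ are now free.

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Let $d=\deg F$, and put
\[
 U=(1-z)^\alpha(1+z)^\beta F,\qquad V=(1-z)^a(1+z)^bG.
\]
On $(-1,1)$, the polynomials $\Lop_{\alpha,\beta}F$ and $\Lop_{a,b}G$ differ
from $U'$ and $V'$ by nonvanishing factors. Both $U$ and $V$ vanish at
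$\pm1$, so they have $d+1$ and $d+2$ gaps, respectively. These numbers also
bound the degrees of the two images. By Rolle's theorem, each image has one
simple zero in each gap and no other zeros. This proves the first assertion
and shows that~\eqref{eq:peak} holds again.

Set $n=2d+3$, let $r_2>\cdots>r_{n-1}$ be the zeros of $FG$, and put
$r_0=r_1=1$ and $r_n=r_{n+1}=-1$. With $W_k=U$ for odd $k$ and $W_k=V$ for
even $k$, the interval $(r_{k+2},r_k)$ is a gap of $W_k$ for $0\le k<n$. Let
$c_k$ be its critical point. We have
\begin{equation}\label{eq:log2}
 \frac{V'}{V}-\frac{U'}{U}
 =-\frac{\alpha-a}{z-1}+\sum_{j=2}^{n-1}\frac{(-1)^j}{z-r_j}
  -\frac{\beta-b}{z+1}.
\end{equation}

Suppose that $\alpha-a$ and $\beta-b$ lie in $[0,1]$. Then
Lemma~\ref{lem:sum} gives $W_k'/W_k>W_{k+1}'/W_{k+1}$ on $(r_{k+2},r_{k+1})$
for $0\le k<n-1$. If $c_k\le c_{k+1}$, then $c_{k+1}$ lies in this interval,
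and~\eqref{eq:peak} gives the contradiction
$W_k'/W_k\le0=W_{k+1}'/W_{k+1}$ at $c_{k+1}$. Hence
$c_0>c_1>\cdots>c_{n-1}$, that is, $\Lop_{\alpha,\beta}F\prec\Lop_{a,b}G$.

Conversely, suppose that the images of every pair interlace strictly. Take
$F=z-s$ and $G=(z-p)(z-q)$ with $-1<p<s<q<1$. The point $c=c_1\in(s,1)$ does
not depend on $p$ or $q$, and $c_2<c<c_0$. By~\eqref{eq:peak}
and~\eqref{eq:log2}, the number
\[
 \frac{V'(c)}{V(c)}
 =\frac{\alpha-a}{1-c}+\frac1{c-q}-\frac1{c-s}+\frac1{c-p}
  -\frac{\beta-b}{1+c}
\]
is negative when $q>c$ and positive when $q<c$. The limits $(p,q)\to(s,1)$
and $(p,q)\to(-1,s)$ give
\[
 \frac{\alpha-a-1}{1-c}-\frac{\beta-b}{1+c}\le0
 \le\frac{\alpha-a}{1-c}+\frac{1-(\beta-b)}{1+c}.
\]
Multiply by $1-c$ and let $s\to1$, so that $c\to1$. This yields
$0\le\alpha-a\le1$. The reflection $z\mapsto-z$ preserves $\prec$ and, up to
sign, turns $\Lop_{a,b}$ into $\Lop_{b,a}$. Therefore $0\le\beta-b\le1$ as
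well.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Anderson}
B.~Anderson, \emph{Polynomial root dragging},
Amer. Math. Monthly \textbf{100} (1993), 864--866.

\bibitem{Branden}
P.~Br\"and\'en, \emph{On linear transformations preserving the P\'olya
frequency property}, Trans. Amer. Math. Soc. \textbf{358} (2006),
3697--3716.

\bibitem{Frobenius}
G.~Frobenius, \emph{\"Uber die Bernoullischen Zahlen und die Eulerschen
Polynome}, Sitzungsber. Preuss. Akad. Wiss. (1910), 809--847.

\bibitem{MaHalf}
S.-M.~Ma, \emph{The half interlacing property among the types $A$, $B$ and
$D$ Eulerian polynomials}, arXiv:2608.02357 (2026).

\bibitem{Ma}
S.-M.~Ma, \emph{Sharp bounds and interlacing for linear combinations of
Eulerian-type polynomials}, arXiv:2611.37621 (2026).

\bibitem{Markov}
V.~A.~Markov, \emph{\"Uber Polynome, die in einem gegebenen Intervalle
m\"oglichst wenig von Null abweichen}, Math. Ann. \textbf{77} (1916),
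213--258; Russian original, 1892.

\bibitem{Popoviciu}
T.~Popoviciu, \emph{Sur un th\'eor\`eme de W.~A.~Markov},
Mathematica (Cluj) \textbf{2(25)} (1960), 299--321.

\bibitem{RS}
Sz.~Gy.~R\'ev\'esz and P.~Szokol, \emph{Conjectures of Bernstein and
Erd\H{o}s for weighted Lagrange interpolation on the halfline with
exponential weights}, arXiv:2606.31677 (2026).

\bibitem{Zhang}
P.~B.~Zhang, \emph{On the real-rootedness of the descent polynomials of
$(n-2)$-stack sortable permutations}, Electron. J. Combin. \textbf{22}
(2015), no.~4, Paper 4.12.

\end{thebibliography}

\end{document}
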